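\documentclass[10pt,letterpaper]{article}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newenvironment{proof}{\noindent\emph{Proof. }}{\hfill$\Box$\medskip\par}
\newcommand{\lab}{\mathrm{label}}
\newcommand{\parent}{\mathrm{parent}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\stp}{\mathrm{stop}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\RS}{\mathrm{RS}}
\newcommand{\Climb}{\textsc{Climb}}
\newcommand{\Merge}{\textsc{Merge}}
\newcommand{\Prefix}{\textsc{Prefix}}

\title{The Tree Inclusion Problem: Linear to Verify,\\ Superlinear to Solve by Comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The tree inclusion problem asks whether deleting nodes from a rooted, ordered, and
labeled tree $T$ can produce a given tree $P$. Bille and G{\o}rtz solved it in linear
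space and slightly subquadratic time, and almost linear running times have been claimed
since. We prove the first superlinear lower bound for the problem. It is unconditional
and holds in the classical model where labels are accessed by equality comparisons: for
some $\varepsilon>0$, every algorithm, even a randomized one, needs
$\Omega(n^{1+\varepsilon})$ comparisons on trees with $n$ nodes. More precisely, on trees
of depth $d\le\log n$ the complexity is $n\cdot 2^{\Theta(d)}$. For binary $P$ we show
that the deterministic complexity lies between
\[
\Omega(n^{1.038})\qquad\text{and}\qquad O(n^{1.585}),
\]
so it is polynomially far from both linear and quadratic, and we give an algorithm with
expected time $O(n^{4/3})$. In contrast, for arbitrary trees both inclusion and
non-inclusion have certificates that can be checked in linear time. Under the
nondeterministic strong exponential time hypothesis, this rules out deriving a polynomially
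superlinear lower bound by a deterministic reduction from satisfiability.
\end{abstract}

\section{Introduction}
We consider rooted trees in which siblings are ordered from left to right and each node
has a label. To \emph{delete} a node is to replace it by the sequence of its children. A
\emph{pattern} $P$ is \emph{included} in a \emph{text} $T$, written $P\sqsubseteq T$, if
some sequence of deletions turns $T$ into $P$. The \emph{tree inclusion problem} is to
decide whether $P\sqsubseteq T$. It is the analogue for trees of subsequence testing, and
it models XML queries that prescribe the ancestry and order of some elements and ignore
the rest. We write $n_S$, $l_S$, and $d_S$ for the size, number of leaves, and depth of
a tree $S$, and $n$ for an upper bound on $n_P$ and $n_T$.

The problem goes back to Knuth~\cite{Knuth}. Kilpel\"ainen and Mannila~\cite{KM} solved
it in $O(n_Pn_T)$ time and space, and W.~Chen~\cite{Chen} reduced the time to
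$O(l_Pn_T)$. Bille and G{\o}rtz~\cite{BG} achieved linear space together with the best of
the time bounds $O(l_Pn_T)$, $O(l_Pl_T\log\log n_T+n_T)$, and
$O(n_Pn_T/\log n_T+n_T\log n_T)$. Since subsequence testing takes linear time, the
natural goal is an almost linear algorithm for trees. Y.~Chen and Y.~Chen announced the
bound $O(n_T\min\{d_P,l_P\})$~\cite{CC06}, whose analysis Cheng and Wang showed to be
flawed~\cite{CW}, and later the bound $O(n_T\log d_P)$~\cite{CC15}. To our knowledge no
superlinear lower bound has been published, either under a hardness hypothesis or in a
restricted model.

In this paper we show that the goal cannot be reached by comparing labels. We use the
model of Aho, Hirschberg, and Ullman~\cite{AHU}. A \emph{comparison algorithm} knows the
shapes of both trees and has unlimited computing power, but it learns about the labels
only by asking whether two nodes have the same label. The two nodes may be in the same
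tree, and the alphabet is unbounded. The algorithm of~\cite{KM}, the first algorithm
of~\cite{BG}, and all algorithms in this paper are of this kind. Our main result is the
following.

\begin{theorem}\label{thm:main}
There is a constant $\varepsilon>0$ such that every randomized comparison algorithm for
tree inclusion with error probability at most $1/3$ makes $\Omega(n^{1+\varepsilon})$
comparisons in the worst case. More generally, for trees of depth at most $d$, where
$1\le d\le\log n$, it makes $\Omega(2^{\varepsilon d}n)$ comparisons, while $O(2^dn)$
deterministic time suffices.
\end{theorem}

In particular, no comparison algorithm attains either of the bounds announced
in~\cite{CC06,CC15}. The lower bound also applies when pattern nodes carry black-box
predicates, since equality is such a predicate. The constant $\varepsilon$ from our proof
is very small. For deterministic algorithms we get an explicit exponent, already for
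\emph{binary} patterns, in which each node has at most two children.

\begin{theorem}\label{thm:binary}
For binary $P$ and arbitrary $T$, every deterministic comparison algorithm for tree
inclusion makes $\Omega(n^{1.038})$ comparisons in the worst case. This problem can be
solved in $O(n)$ space, either deterministically in $O(n^{\log_2 3})$ time, or without
error in $O(n^{4/3})$ expected time.
\end{theorem}

Thus the exponent lies strictly between $1$ and $2$. In the same model, subsequence
testing is linear and the longest common subsequence problem is quadratic~\cite{AHU}.

These lower bounds do not cover RAM algorithms that sort or hash labels. The usual
evidence against such algorithms is a reduction from satisfiability under the strong
exponential time hypothesis (SETH). We show that for tree inclusion this route is closed,
assuming the nondeterministic version of the hypothesis (NSETH).

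\begin{theorem}\label{thm:cert}
Both $P\sqsubseteq T$ and $P\not\sqsubseteq T$ have certificates that can be verified in
$O(n)$ time. Hence, under NSETH, there is no $\delta>0$ for which tree inclusion is
SETH-hard at time $n^{1+\delta}$ under deterministic fine-grained reductions.
\end{theorem}

\subsection{Techniques}
A certificate of non-inclusion compares each text node with a single pattern node. A
superlinear lower bound must therefore show that most of the work goes into finding out
\emph{which} pattern node this is. For subsequences the answer depends only on the text
to the left, so one scan suffices. We use nesting to make the dependence circular.

In our main construction the task is to find the longest \emph{centered} piece of a
sequence that fits into a row of text nodes. The place where the greedy scan should
start then depends on how far that scan will advance. We generate the matches by
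independent random processes at widely separated scales. A scan that starts at roughly
the right place reveals the right place one scale more precisely, and we show that each
scale costs a constant fraction of a scan. This gives an instance of constant size that
needs several queries per text node. Substituting it into itself multiplies the overhead,
which we prove using the sabotage complexity of Ben-David and Kothari~\cite{BK}. Finally,
we pass from queries to label comparisons by hiding each match among many unique labels.

The algorithm for binary patterns computes how far up a leaf-to-root path of $P$ the
inclusion holds. At a text node with two children this needs three recursive calls
instead of four, and only two if the children are visited in the right order.

Running times refer to a word RAM, and logarithms are binary.

\subsection{Related Work}
Several neighbors of tree inclusion need essentially quadratic time under SETH, among
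them unordered subtree isomorphism~\cite{ABHVZ} and episode matching~\cite{BGMSW}.
Theorem~\ref{thm:cert}, which uses the framework of Carmosino et al.~\cite{NSETH}, sets
tree inclusion apart from these.

Some of our tools are borrowed. Iterating a small Boolean function is a standard way to
amplify a gap. The closest use we know is by Kothari, Racicot-Desloges, and
Santha~\cite{KRS}, who separated randomized query complexity from subcube partition
complexity. Placing the decisive bit at an address that is expensive to compute is
reminiscent of cheat sheets~\cite{ABK}. Visiting children in random order comes from
game tree evaluation~\cite{Snir} and was applied to subtree isomorphism in~\cite{ABHVZ}.
The formula gadgets in Section~\ref{sec:formulas} follow the approach of~\cite{AHVW}.

\subsection{Outline}
Section~\ref{sec:def} fixes notation, and Section~\ref{sec:frame} develops the framework
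shared by our lower bounds. Section~\ref{sec:simple} gives the deterministic bound and
Section~\ref{sec:rand} the randomized one. Section~\ref{sec:alg} contains the algorithms.
Section~\ref{sec:beyond} treats certificates and unrestricted algorithms.

\section{Notation and Definitions}\label{sec:def}
\paragraph{Forests and Embeddings}
A \emph{forest} is a possibly empty sequence of trees. We write $FG$ for concatenation,
$a(F)$ for the tree with root label $a$ and subtrees $F$, and $T(u)$ for the subtree
rooted at $u$. Every node is its own ancestor and descendant, and \emph{below} means
``a descendant of''. An \emph{embedding} of $F$ in $G$ is an injective map on nodes that
preserves labels and that preserves and reflects the ancestor and left-of relations. We
have $F\sqsubseteq G$ iff an embedding exists~\cite{KM}. Define $F/a=F'$ if $F=a(F')$,
and $F/a=F$ otherwise. The following recursion is standard.

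\begin{lemma}\label{lem:rec}
(i) $F\sqsubseteq G_1G_2$ iff $F=F_1F_2$ for some $F_1\sqsubseteq G_1$ and
$F_2\sqsubseteq G_2$. (ii) $F\sqsubseteq a(G)$ iff $F/a\sqsubseteq G$.
\end{lemma}
\begin{proof}
Each tree of $F$ is mapped into a single text tree, in order, which gives (i). The root
of $a(G)$ can be used only if $F=a(F')$. In that case every embedding maps $F'$ into $G$,
and every embedding of $F'$ in $G$ extends to the roots.
\end{proof}

\paragraph{Query Complexity}
For a Boolean function $f$, let $\D(f)$ be the worst-case number of input bits that a
deterministic algorithm must read to compute $f$. Let $\R_\eta(f)$ be the same for
randomized algorithms with error at most $\eta$. Put $f^1=f$, and let $f^k$ be $f$
applied to copies of $f^{k-1}$ on disjoint sets of variables.

A \emph{sabotaged input} is a string over $\{0,1,*\}$ whose stars can be filled in to
make $f=0$ and also to make $f=1$. The \emph{sabotage complexity} $\RS(f)$ is the least
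expected number of queries, on the worst sabotaged input, of a randomized algorithm that
continues until it has read a star.

\begin{lemma}[Montanaro~\cite{Mon}, Tal~\cite{Tal}]\label{lem:D}
$\D(f^k)=\D(f)^k$.
\end{lemma}
\begin{lemma}[Ben-David and Kothari~\cite{BK}]\label{lem:RS}
$\RS(f^k)\ge\RS(f)^k$, and $\R_\eta(f)\ge(1-2\eta)\RS(f)$.
\end{lemma}

\section{Computing Boolean Functions by Embeddings}\label{sec:frame}
A \emph{scheme} is a pair of trees $(P,T)$ with a distinguished label that occurs only on
leaves. The leaves with this label are called \emph{terminals} in $P$ and \emph{slots} in
$T$. Each slot is either \emph{free} or \emph{full}. We write $\circ$ for a terminal or a
free slot and $\bullet$ for a full slot. An input $x$ consists of a bit $x(u,v)$ for every
free slot $u$ and terminal $v$. An embedding is \emph{admissible} if $x(u,v)=1$ whenever
it maps a terminal $v$ to a free slot $u$. The scheme \emph{computes} the function $f$
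with $f(x)=1$ iff an admissible embedding exists.

We first show that schemes can be iterated.

\begin{lemma}\label{lem:iterate}
Fix a scheme $(P,T)$ with $M$ terminals and $N$ free slots, $2\le M\le N$, that computes
$f$. Then $f^k$ is computed by a scheme $(P_k,T_k)$ with $M^k$ terminals, depth $O(k)$,
and size $O(kN^k)$. If $P$ is binary then so is $P_k$.
\end{lemma}
\begin{proof}
Let $(P_1,T_1)=(P,T)$. For $k>1$ take a \emph{top} copy of $(P,T)$ with labels that do
not occur in $(P_{k-1},T_{k-1})$. Hang a copy of $P_{k-1}$ from each of its terminals and
a copy of $T_{k-1}$ from each of its free slots. From each of its full slots hang a copy
of $P_{k-1}$ whose terminals have become full slots. The terminals and slots of
$(P_k,T_k)$ are those of the hanging copies.

By the choice of labels, an admissible embedding of $P_k$ consists of an embedding of the
top copies and, for each top terminal $v$, an admissible embedding of the tree hanging
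from $v$ in the tree hanging from its image $u$. The latter always exists if $u$ was
full. If $u$ was free, it exists iff $f^{k-1}=1$ on the variables between these two
hanging trees. Different pairs $(u,v)$ involve disjoint sets of variables, so the scheme
computes $f^k$. Finally, $n_{P_k}=O(M^k)$ and $n_{T_k}\le Nn_{T_{k-1}}+O(M^{k-1})$.
\end{proof}

Next we turn a scheme with $M$ terminals into ordinary instances. Let $r\ge2M$. Give each
terminal $v$ one child with a new label, which we also call $v$. Give each slot $r$ leaf
children. Under a full slot, the first $M$ leaves get the $M$ terminal labels. For each
free slot $u$ choose an injection $\sigma_u$ from the terminals to the children of $u$,
and give $\sigma_u(v)$ the label $v$ if $x(u,v)=1$. Every remaining new leaf gets a
\emph{private} label that occurs nowhere else. We call the result an
\emph{$r$-expansion}. Its shape depends on neither $x$ nor $\sigma$, and it is a
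yes-instance iff $f(x)=1$.

\begin{lemma}\label{lem:expand}
Suppose that a comparison algorithm decides all $r$-expansions of a scheme computing $f$
with at most $Q$ comparisons. If it is deterministic then $Q\ge r\,\D(f)/870$. If it is
randomized with error at most $1/3$ then $Q\ge r\,\R_{2/5}(f)/870$.
\end{lemma}
\begin{proof}
We may assume that $Q\ge1$ and that no node is compared with itself. Choose the
$\sigma_u$ independently and uniformly. We simulate the algorithm using queries to $x$.

The \emph{provisional label} of a node is the label it would have if $x$ were all ones.
Initially the children of free slots are \emph{closed} and all other nodes are
\emph{open}. The simulation knows the true labels of open nodes, so it can answer any
comparison between two of them. Consider a comparison with a closed operand. If the
provisional labels differ then so do the true labels, and we answer ``unequal''.
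Otherwise we have a \emph{hit}, and the common provisional label is a terminal $v$. We
then query the one or two bits of $x$ that determine the labels of the closed operands,
open these nodes, and answer correctly.

Fix the coins of the algorithm and let $\ell=\lceil160eQ/r\rceil$. We bound the
probability over $\sigma$ that \emph{some} $x$ causes $\ell$ hits. The \emph{record} of
such an execution lists the times of the first $\ell$ hits, the bits read at each of them
(padded to two bits), and the label $v$ for each hit with two closed operands. From the
record we can replay the execution up to the $\ell$th hit without knowing $x$ or
$\sigma$. Indeed, at a hit with one closed operand, $v$ is the provisional label of the
open operand, which is already known.

A record thus imposes one equation $\sigma_u(v)=y$ for each leaf $y$ that it opens. These
leaves are distinct, so each equation holds with probability at most
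$1/(r-M+1)\le2/r$ given the earlier ones. Fix the times and the bits and sum over the
listed labels, from the last hit to the first. A hit with one closed operand contributes
a factor of at most $2/r$. A hit with two contributes at most $M(2/r)^2\le2/r$. The
probability is therefore at most
\[
\binom{Q}{\ell}4^\ell\Big(\frac2r\Big)^\ell\le\Big(\frac{8eQ}{\ell r}\Big)^\ell\le\frac1{20}.
\]
Abort the simulation if an $\ell$th hit occurs. It then makes at most
$2(\ell-1)\le870Q/r$ queries. In the randomized case its error is at most
$1/3+1/20<2/5$. In the deterministic case we fix a $\sigma$ for which no $x$ causes an
abort.
\end{proof}

An $r$-expansion of $(P_k,T_k)$ has $O(rkN^k)$ nodes. It thus suffices to find one scheme
whose complexity exceeds its number $N$ of free slots.

\section{A Simple Lower Bound}\label{sec:simple}
In this section we give a scheme with a binary pattern, $M=6$, $N=20$, and $\D(f)\ge24$.

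\subsection{The Scheme}
For a tree $S$, let $S'$ be its mirror image in which every label other than the
distinguished one is exchanged with a primed copy, so that $S''=S$. Let $\widehat S$ be
$S$ with its terminals turned into full slots. The pattern is
\[
A=\alpha(\circ),\quad B=\beta(\circ),\quad C=\gamma(\circ),\qquad
L=a(\,b(AB)\,C\,),\qquad P=\rho(LL').
\]
Let $R_1,\dots,R_{10}$ be copies of $\alpha(\beta(\gamma(\circ)))$ and let $K_0$ be
empty. The text is
\[
K_i=a(b(K_{i-1}R_i)),\qquad
H=a\big(\,b(\widehat A\,K_{10}\,\widehat{L'})\,\widehat C\,\big),\qquad T=\rho(HH').
\]
Let $X$ be the $10\times3$ matrix of input bits between the slots of $R_1,\dots,R_{10}$
and the terminals of $A,B,C$, and let $X'$ be its primed counterpart. Let $\psi(X)=1$ iff
column $B$ contains a one. Let $\varphi(X)=1$ iff $X(i,A)=X(j,B)=X(l,C)=1$ for some
$i<j<l$.

\begin{lemma}
The scheme computes $f=\varphi(X)\vee\varphi(X')\vee(\psi(X)\wedge\psi(X'))$.
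\end{lemma}
\begin{proof}
All embeddings in this proof are admissible. An embedding places $LL'$ in $H$, or $LL'$
in $H'$, or $L$ in $H$ and $L'$ in $H'$.

The only nodes of $H$ labeled $\beta$ are in the $R_j$, so an embedding of $L$ in $H$
implies $\psi(X)=1$. Conversely, if $X(j,B)=1$ we embed $L$ using the top nodes $a$ and
$b$ of $H$ and the trees $\widehat A$, $R_j$, and $\widehat C$.

An embedding of $LL'$ in $H$ must map $L'$ onto $\widehat{L'}$. Hence it exists iff $L$
embeds in $K_{10}$. This implies $\varphi(X)=1$. Conversely, given witnesses $i<j<l$, we
map the nodes $a$ and $b$ of $L$ to the top node $a$ of $K_l$ and the top node $b$ of
$K_j$, and we map $A,B,C$ into $R_i,R_j,R_l$. The statements for $H'$ are symmetric.
\end{proof}

\subsection{Complexity of the Scheme}
A formula of AND and OR gates in which each variable occurs once can be evaluated
deterministically only by reading all of its variables in the worst case. This holds
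because its multilinear polynomial has full degree.

\begin{lemma}\label{lem:24}
$\D(f)\ge24$.
\end{lemma}
\begin{proof}
An adversary answers $0$ as long as, after the answer, setting all unread entries to $1$
gives $\varphi(X)=\varphi(X')=1$. During this time $f$ is undetermined, so there is a
first query that cannot be answered in this way. By symmetry assume that it is to $X$,
and consider the moment before it is answered.

Set this entry and all entries read so far to $0$ and the others to $1$. Then
$\varphi(X)=0$, so the greedy search for $A,B,C$ inspects one entry in each of the ten
rows and sees at most two ones. Hence at least seven entries of $X$ have already been
read. There are two cases.
\begin{enumerate}
\item At least four of them are in columns $A$ and $C$. The adversary sets these two
columns to $0$ in both matrices. Then $f=\psi(X)\wedge\psi(X')$.
\item At least four of them are in column $B$. There are unread entries $X(i,A)$,
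$X(j,B)$, and $X(l,C)$ with $i<j<l$. The adversary sets the rest of column $B$ of $X$,
and column $A$ of $X'$, to $0$. Then
\[
f=X(j,B)\wedge\Big(\Big(\bigvee_{i'<j}X(i',A)\wedge\bigvee_{l'>j}X(l',C)\Big)\vee\psi(X')\Big).
\]
\end{enumerate}
In both cases the formula has $20$ variables, each occurring once, and none of them is
among the four entries above. Each of its disjunctions of entries contains an unread
entry. After the known zeros are removed, the adversary can therefore force all remaining
variables to be read. The total is at least $20+4$.
\end{proof}

Apply Lemmas~\ref{lem:D}, \ref{lem:iterate}, and~\ref{lem:expand} with $r=2\cdot6^k$. We
get instances with a binary pattern and $O(k\,120^k)$ nodes that need
$\Omega(r\,24^k)=\Omega(144^k)$ comparisons. Since $\log144/\log120>1.038$, this proves
the lower bound in Theorem~\ref{thm:binary}.

\section{A Randomized Lower Bound}\label{sec:rand}
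In this section we give a scheme with $M=N$ and $\RS(f)\ge4N$.

\subsection{The Scheme}
Let $h$ be an integer to be fixed later and let $t=2h$. Exponents denote repetition, and
$e$ is a leaf with an ordinary label. Define
\[
P=\rho\big(a(\circ^t)\;e^h\;b(\circ^t)\big),\qquad T=\rho(A_0B_0),
\]
where $A_h=a(\circ^t)$, $B_h=b(\circ^t)$, and for $0\le j<h$,
\[
A_j=a(\bullet\,A_{j+1}\bullet e),\qquad B_j=b(e\bullet B_{j+1}\,\bullet).
\]
Thus $M=N=4h$. Number each group of $t$ free slots $1,\dots,t$ and each group of $t$
terminals $-h,\dots,h-1$, from left to right. Let $X$ and $Y$ be the matrices of input
bits on the $a$-side and the $b$-side, with slots as rows and terminals as columns.

An interval $[p,p')$ of columns \emph{fits} $X$ if there are rows
$i_p<\dots<i_{p'-1}$ with $X(i_q,q)=1$ for all $q\in[p,p')$. The \emph{walk} in $X$ from
$p$ is given by $p(1)=p$ and $p(i+1)=p(i)+X(i,p(i))$, where columns outside the matrix
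may be filled in arbitrarily. This is greedy subsequence matching, so $[p,p')$ fits $X$
iff $p(t+1)\ge p'$. Let $\val(X)$ be the largest $j\le h$ such that $[-j,j)$ fits $X$.

\begin{lemma}\label{lem:val}
The scheme computes the function $f$ with $f=1$ iff $\val(X)+\val(Y)\ge h$.
\end{lemma}
\begin{proof}
The pattern nodes $a$ and $b$ must be mapped to the roots of some $A_j$ and $B_{j'}$.
From left to right, $A_j$ has $h-j$ full slots, $t$ free slots, and $h-j$ full slots. The
terminals in $[-j,j)$ must go to free slots, and all others can go to full slots. Hence
the terminals below $a$ can be placed iff $j\le\val(X)$. Likewise, those below $b$ can be
placed iff $j'\le\val(Y)$. Exactly $j+j'$ nodes labeled $e$ lie to the right of $A_j$ and
to the left of $B_{j'}$, and the pattern needs $h$ of them.
\end{proof}

\subsection{The Distribution}
We use $32$ scales. Let $z$ be a large integer and define
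\[
\lambda_s=z^{8^{32-s}}\ \text{ and }\ w_s=\lambda_s^3\quad(1\le s\le32),\qquad
w_{33}=1,\qquad h=w_1 .
\]
Note that $w_{s+1}\le\lambda_s^{3/8}$ and $\sum_{s'\ge s}\lambda_{s'}\le2\lambda_s$. Until
Section~\ref{sec:final}, asymptotic notation refers to $z\to\infty$.

For each scale $s$ and row $i$, independently, cut the integers into intervals of length
$w_s$ with a uniformly random offset. Mark each interval independently with probability
$\lambda_s/t$, and let $Z_s(i,p)=1$ iff $p$ is in a marked interval. For all integers $p$
and $q$ define
\[
X(i,p)=\bigvee_s Z_s(i,p),\qquad Y(i,q)=1-X(i,\,i-1-h-q).
\]
The input consists of the columns in $[-h,h)$. Independently of all this, choose a
uniformly random row $i^*$.

We now define successive approximations $\pi_0,\dots,\pi_{32}$ to the walk that
determines $\val(X)$. Let $\pi_0(i)=0$, and for $s\ge1$ let
\begin{equation}\label{eq:pi}
\xi_s(i)=Z_s\big(i,\lfloor\pi_{s-1}(i)\rfloor\big),\qquad
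\pi_s(i)=\pi_{s-1}(i)+\frac12\sum_{i'<i}\xi_s(i')-\frac12\sum_{i'\ge i}\xi_s(i').
\end{equation}
Here $\xi_s$ is defined on $1,\dots,t$ and $\pi_s$ on $1,\dots,t+1$. Since $\pi_{s-1}$
depends only on the scales before $s$, the bits $\xi_s(i)$ are mutually independent, and
$\Pr[\xi_s(i)=1]=\lambda_s/t$. Put $\pi=\pi_{32}$ and $\xi=\sum_s\xi_s$. An outcome is
\emph{good} if the following hold.
\begin{itemize}
\item[(i)] $\sum_i\xi_s(i)\le2\lambda_s$ for every $s$.
\item[(ii)] $Z_s(i,p)=\xi_s(i)$ whenever $|p-\pi_{s-1}(i)|\le3\lambda_s$.
\item[(iii)] $\xi(i)\le1$ for every $i$, and $\xi(i^*)=0$.
\item[(iv)] $\sum_i\xi(i)$ is even.
\end{itemize}

\begin{lemma}\label{lem:good}
The outcome is good with probability at least $1/2-o(1)$.
\end{lemma}
\begin{proof}
By Chebyshev's inequality, (i) fails at scale $s$ with probability at most $1/\lambda_s$.
For (ii), condition on the earlier scales. In each row the window contains at most
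$6\lambda_s$ pairs of adjacent integers. Such a pair lies in different intervals with
probability $1/w_s$, and then its marks differ with probability at most $2\lambda_s/t$.
So (ii) fails at scale $s$ with probability at most $12\lambda_s^2/w_s=o(1)$. Condition
(iii) fails with probability $O(\lambda_1^2/t)=o(1)$. Condition (iv) holds with
probability $\frac12+\frac12\prod_s(1-2\lambda_s/t)^t\ge\frac12$.
\end{proof}

\begin{lemma}\label{lem:star}
Let $q(i)=i-1-h-\pi(i)$. For a good outcome, replacing $Y(i^*,q(i^*))$ by a star gives a
sabotaged input for $f$.
\end{lemma}
\begin{proof}
Write $\sum_i\xi(i)=2j$. Then $j$ is an integer and $j\le2\lambda_1<h$.
By~\eqref{eq:pi} we have $\pi(1)=-j$, $\pi(i+1)=\pi(i)+\xi(i)$, and $\pi(t+1)=j$. By (i),
$|\pi(i)-\pi_{s-1}(i)|\le\sum_{s'\ge s}\lambda_{s'}\le2\lambda_s$. Hence (ii) and (iii)
give
\begin{equation}\label{eq:lanes}
X(i,\pi(i))=X(i,\pi(i)+1)=\xi(i),\qquad Y(i,q(i))=Y(i,q(i)-1)=1-\xi(i).
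\end{equation}
It follows that $\pi$ is the walk in $X$ from $-j$. So $[-j,j)$ fits $X$ and $[-j,j+1)$
does not, which means that $\val(X)=j$.

Similarly, $q$ is the walk in $Y$ from $-(h-j)$, and it ends at $h-j$. By (iii) it
advances in row $i^*$, so the starred entry lies in a column of $[-h,h)$ and was a one.
Filling in $1$ thus gives $\val(Y)\ge h-j$ and $f=1$. If we fill in $0$, then
by~\eqref{eq:lanes} the walk is at $q(i)-1$ for all $i>i^*$ and ends at $h-j-1$. Then
$\val(Y)<h-j$ and $f=0$.
\end{proof}

\subsection{Complexity of the Scheme}
Fix a deterministic algorithm that makes at most $32h$ queries, and run it on $(X,Y)$
with no star. By the definition of $Y$ we may regard every query as a query to some
$X(i,p)$. For $1\le s\le33$, call this query \emph{$s$-close} if
$|p-\pi_{s-1}(i)|\le w_s$. Let $C_s$ be the number of $s$-close queries. Let $E_s$ be the
number of $(s+1)$-close queries among the first $\min\{h,C_s\}$ queries that are
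$s$-close. The key lemma says that $h$ queries at one scale do not suffice to locate the
next.

\begin{lemma}\label{lem:scale}
For $1\le s\le32$ we have $\mathbb{E}[E_s]=O(h\lambda_s^{-1/8})$, with an absolute
constant.
\end{lemma}
\begin{proof}
Condition on all scales other than $s$, which fixes $\pi_{s-1}$. Condition also on the
offsets at scale $s$, and on all marks at scale $s$ except, in each row $i$, the mark of
the interval containing $\lfloor\pi_{s-1}(i)\rfloor$. Only the independent bits
$\xi_s(1),\dots,\xi_s(t)$ remain random. The answer to a query that is not $s$-close is
now fixed. The answer to an $s$-close query in row $i$ is determined by $\xi_s(i)$, and
we reveal this bit when the query is answered.

Let $m\le h$, and condition on any history after which the algorithm is about to make its
$m$th $s$-close query, say $(i,p)$. More than $h$ of the $t$ bits are unrevealed, and they
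are still independent with their original distribution. At least $h/2$ of them have the
same sign in the expression~\eqref{eq:pi} for $\pi_s(i)$. Condition on all other bits.
Then $\pi_s(i)$ is a constant plus or minus $W/2$, where $W$ is binomial with variance at
least $\frac h2\cdot\frac{\lambda_s}{t}\cdot\frac12=\lambda_s/8$. Such a variable takes
each value with probability $O(\lambda_s^{-1/2})$. The query is $(s+1)$-close for at most
$4w_{s+1}+1=O(\lambda_s^{3/8})$ values of $W$, and hence with probability
$O(\lambda_s^{-1/8})$. Summing over $m$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:sab}
If $z$ is sufficiently large then $\RS(f)\ge16h=4N$.
\end{lemma}
\begin{proof}
Suppose that (i) holds. Then $|\pi_s(i)-\pi_{s-1}(i)|\le\lambda_s$. Since
$w_{s+1}+\lambda_s\le w_s$, every $(s+1)$-close query is $s$-close. Therefore
\[
C_{s+1}\le\max\{C_s-h,0\}+E_s .
\]
As $C_1\le32h$, induction gives $C_{s+1}\le(32-s)h+E_1+\dots+E_s$. In particular,
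$C_{33}\le\sum_sE_s$. The row $i^*$ is independent of the scales and of the execution.
By Lemma~\ref{lem:scale}, the probability that (i) holds and some $33$-close query is in
row $i^*$ is thus at most $\sum_s\mathbb{E}[E_s]/t=o(1)$.

Now condition on a good outcome and insert the star of Lemma~\ref{lem:star}. The execution
is unchanged until the star is read, and reading it is the $33$-close query
$(i^*,\pi(i^*))$. By Lemma~\ref{lem:good} this has conditional probability $o(1)$,
uniformly over all algorithms with $32h$ queries. For large $z$ the probability is at most
$1/2$. So on this distribution of sabotaged inputs every deterministic algorithm needs at
least $16h$ queries in expectation to find the star. Averaging over coins gives the same
bound for randomized algorithms.
\end{proof}

\subsection{Complexity of Tree Inclusion}\label{sec:final}
Fix $z$ as in Lemma~\ref{lem:sab}, so that the scheme has constant size. By
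Lemma~\ref{lem:RS} we have $\R_{2/5}(f^k)\ge(4N)^k/5$. By Lemma~\ref{lem:iterate} there
is a constant $K$ such that, for all $k\ge1$, the $r$-expansions of $(P_k,T_k)$ have depth
at most $Kk$ and at most $rKkN^k$ nodes, and $2KkN^{2k}\le2^{Kk}$.

Suppose that $K\le d\le\log n$. Let $k=\lfloor d/K\rfloor$ and
$r=\lfloor n/(KkN^k)\rfloor$. Then $r\ge2N^k$, and the expansions have at most $n$ nodes
and depth at most $d$. By Lemma~\ref{lem:expand} the number of comparisons needed is
\[
\Omega\big(r(4N)^k\big)=\Omega(n4^k/k)=\Omega(n2^{d/K}).
\]
For $1\le d<K$, apply Lemma~\ref{lem:expand} with $r=n-1$ to the scheme $(\circ,\circ)$
to get $\Omega(n)$. This proves the lower bounds in Theorem~\ref{thm:main} with
$\varepsilon=1/K$.

\section{Two Tree Inclusion Algorithms}\label{sec:alg}
\subsection{Texts of Small Depth}
For the upper bound in Theorem~\ref{thm:main} it is enough to evaluate
Lemma~\ref{lem:rec} top-down. A \emph{run} is a forest formed by consecutive sibling
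subtrees of $P$, and we count $P$ itself as a run. A run is stored as two pointers. The
procedure $\Prefix(u,F)$ returns the longest prefix of the run $F$ that is included in
$T(u)$.

To \emph{scan} a run at $u$, call $\Prefix$ on the children of $u$ from left to right,
each time removing the returned prefix from the run. By Lemma~\ref{lem:rec}(i) this
removes the longest prefix included in the forest of the children's subtrees.
$\Prefix(u,F)$ first scans $F$. If $F$ is empty or something was removed, it returns the
removed part. Otherwise let $a(F')$ be the first tree of $F$. If $\lab(u)=a$ and a scan of
$F'$ removes all of $F'$, it returns this tree, and otherwise the empty run.

This is correct by Lemma~\ref{lem:rec}(ii), since only a prefix consisting of one tree can
use $u$. A node of depth $i$ is visited at most $2^i$ times, so the time is
$O(2^{d_T}n)$. This completes the proof of Theorem~\ref{thm:main}.

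\subsection{Binary Patterns}
Let $P$ be binary. As in~\cite{BG}, we make $T$ binary by inserting at most $n_T$ nodes
with a new label. In $P$ we add a new root, called \emph{top}, with another new label.
Between each node with two children and these children we insert an unlabeled \emph{pair
node}. The children of a pair node $s$ are $s_1$ and $s_2$, from left to right.

Each node $s$ represents a forest $F(s)$. If $s$ is a pair node then
$F(s)=F(s_1)F(s_2)$. Otherwise $F(s)$ is the subtree of $s$ with the pair nodes deleted.
If $s'$ is below $s$ then $F(s')\sqsubseteq F(s)$. For a pattern leaf $x$ and a subforest
$G$ of the text, let $\stp(G,x)$ be the lowest ancestor $s$ of $x$ with
$F(s)\not\sqsubseteq G$. For any $x$ we have $P\sqsubseteq T$ iff $\stp(T,x)$ is top.

\paragraph{Implementation}
In linear time we precompute subtree sizes, leftmost leaves, and preorder and postorder
numbers for ancestor tests. The procedure $\Climb(u,x)$ computes $\stp(T(u),x)$, and
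$\Merge(u_1,u_2,x)$ computes $\stp(T(u_1)T(u_2),x)$.
\begin{description}
\item[$\Climb(u,x)$:] If $u$ is a leaf set $s:=x$. If it has one child $u_1$ set
$s:=\Climb(u_1,x)$. If it has children $u_1,u_2$ set $s:=\Merge(u_1,u_2,x)$. Return
$\parent(s)$ if $s$ is not a pair node and $\lab(s)=\lab(u)$. Otherwise return $s$.
\item[$\Merge(u_1,u_2,x)$:] Choose $i\in\{1,2\}$ as described below and let $j=3-i$.
\begin{enumerate}
\item Set $s:=\Climb(u_i,x)$.
\item If $s$ is a pair node and $x$ is below $s_i$, let $y$ be the leftmost leaf below
$s_j$. Otherwise let $y:=x$. Set $s':=\Climb(u_j,y)$.
\item If $s'$ is a proper descendant of $s$, return $s$.
\item If $s'=s$ and $y\ne x$, return $\parent(s)$.
\item If $s'$ is a pair node and $x$ is below $s'_j$, call $\Climb(u_i,y')$, where $y'$ is
the leftmost leaf below $s'_i$. If the result is a proper ancestor of $s'_i$, return
$\parent(s')$.
\item Return $s'$.
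\end{enumerate}
\end{description}

\begin{lemma}\label{lem:correct}
Both procedures are correct. For given arguments of $\Merge$, the call in step 5 is made
for at most one of the two choices of $i$.
\end{lemma}
\begin{proof}
We use induction on the size of the text. In $\Climb$ we have $s=\stp(G,x)$, where $G$ is
the forest of the children's subtrees. If $s$ is not a pair node, then $F(s)$ without its
root is empty or is represented by the only child of $s$, and so it is included in $G$.
By Lemma~\ref{lem:rec}(ii), $F(s)\sqsubseteq T(u)$ iff $s$ is not a pair node and has the
label of $u$. Moreover, $F(\parent(s))/\lab(u)$ still includes $F(s)$, so
$F(\parent(s))\not\sqsubseteq T(u)$. Thus $\Climb$ is correct.

For $\Merge$, let $s^*$ be the higher of $\stp(T(u_1),x)$ and $\stp(T(u_2),x)$. Say that
$s^*$ \emph{splits} if it is a pair node with $F(s^*_1)\sqsubseteq T(u_1)$ and
$F(s^*_2)\sqsubseteq T(u_2)$. Every lower ancestor of $x$ represents a forest included in
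one of the two trees, while $F(s^*)$ is included in neither. The parent of a pair node
represents a single tree. By Lemma~\ref{lem:rec}(i), the correct answer is therefore
$\parent(s^*)$ if $s^*$ splits and $s^*$ otherwise.

Both $s$ and $s'$ are ancestors of $y$. If step 3 applies then
$F(s)\not\sqsubseteq T(u_j)$, so $s^*=s$. If $s$ is a pair node then $y$, and hence $s'$,
is below $s_j$. So $s$ does not split.

If step 3 does not apply then $s^*=s'$. Indeed, either $s'=s$ and $F(s)$ is included in
neither tree, or $s'$ is a proper ancestor of $s$ and equals $\stp(T(u_j),x)$. In step 4
the two calls have shown that $F(s_i)\sqsubseteq T(u_i)$ and $F(s_j)\sqsubseteq T(u_j)$,
so $s$ splits. Suppose that we reach step 5 and $s'$ is a pair node. Then $x$ and $y$ are
below the same child of $s'$. If this child is $s'_j$, then $F(s'_j)\sqsubseteq T(u_j)$,
and the third call decides whether $s'$ splits. If it is $s'_i$, then $s\ne s'$, since
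otherwise step 4 would have applied. So $s$ is below $s'_i$, and $s'$ does not split.

Finally, the third call is made only if $s^*$ is a pair node and $x$ is below $s^*_j$.
Since $s^*$ does not depend on $i$, this holds for at most one choice.
\end{proof}

\paragraph{Complexity}
Each call takes constant time and space apart from its recursive calls, so the space is
$O(n)$ and it suffices to count the calls to $\Climb$. Let $T(u)$ have
$m=m_1+m_2+1$ nodes, where $m_i$ is the size of $T(u_i)$. Nodes with fewer than two
children clearly satisfy the inductive bounds below.

The deterministic algorithm chooses $i$ with $m_i\le m_j$. Let $\theta=\log3$. The convex
function $2\tau^\theta+(1-\tau)^\theta$ equals $1$ at $\tau=0$ and at $\tau=1/2$. By
induction the number of calls is thus at most
$1+2m_i^\theta+m_j^\theta\le1+(m-1)^\theta\le m^\theta$.

For the randomized algorithm we need an inequality.

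\begin{prop}\label{prop:ineq}
For $a,b>0$ we have $a+b+\frac{ab}{a+b}\le(a^{3/4}+b^{3/4})^{4/3}$.
\end{prop}
\begin{proof}
By homogeneity assume that $a+b=1$. Write $(1-\tau)^{-1/4}=1+\sum_{k\ge1}c_k\tau^k$, where
all $c_k>0$. Then
\[
a^{3/4}+b^{3/4}=a(1-b)^{-1/4}+b(1-a)^{-1/4}=1+ab\sum_{k\ge1}c_k(a^{k-1}+b^{k-1}).
\]
By convexity the sum is smallest at $a=b=1/2$, where it equals $4(2^{1/4}-1)>3/4$. Hence
$a^{3/4}+b^{3/4}\ge1+\frac34ab\ge(1+ab)^{3/4}$.
\end{proof}

Let $a=m_1^{4/3}$ and $b=m_2^{4/3}$, and choose $i=1$ with probability $b/(a+b)$, rounded
to within $m^{-2}$. By induction and Lemma~\ref{lem:correct}, the expected cost of step 5
is at most $ab/(a+b)+m^{-2/3}$, and $m^{-2/3}<1/2$ since $m\ge3$. By
Proposition~\ref{prop:ineq} the expected number of calls is at most
$\frac32+(m-1)^{4/3}\le m^{4/3}$. This completes the proof of Theorem~\ref{thm:binary}.

\section{Beyond Comparison Algorithms}\label{sec:beyond}
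\subsection{Certificates}
We now prove Theorem~\ref{thm:cert}. An embedding certifies inclusion. To verify it we
check the labels, check that each child is mapped properly below the image of its parent,
and check that consecutive siblings are mapped from left to right. With preorder and
postorder numbers this takes $O(n)$ time.

An \emph{obstruction} assigns a nonempty run $I(u)$ to every text node $u$. The root must
get $P$, and for every $u$ with children $u_1,\dots,u_k$, $k\ge0$, we require the
following.
\begin{itemize}
\item[(a)] The run $J(u)=I(u)/\lab(u)$ is nonempty.
\item[(b)] Each $I(u_i)$ consists of consecutive trees of $J(u)$. The run $I(u_1)$ starts
with the first tree of $J(u)$, and $I(u_{i+1})$ starts with the last tree of $I(u_i)$.
\end{itemize}
These conditions can be checked in constant time per text node.

\begin{lemma}
An obstruction exists iff $P\not\sqsubseteq T$.
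\end{lemma}
\begin{proof}
Given an obstruction, we show bottom-up that $I(u)\not\sqsubseteq T(u)$. Otherwise
Lemma~\ref{lem:rec} gives $J(u)=F_1\cdots F_k$ with $F_i\sqsubseteq T(u_i)$. For $k=0$
this contradicts (a). For $k>0$, no $F_i$ contains all of $I(u_i)$. By (b) and induction
on $i$, the prefix $F_1\cdots F_i$ then ends before the last tree of $I(u_i)$. For $i=k$
this is a contradiction.

Conversely, we construct the runs top-down while maintaining
$I(u)\not\sqsubseteq T(u)$. Then $J(u)\not\sqsubseteq T(u_1)\cdots T(u_k)$, which gives
(a). Let $I(u_i)$ be the shortest run in $J(u)$ that starts where (b) prescribes and is
not included in $T(u_i)$. It exists, since otherwise the earlier runs without their last
trees, followed by the rest of $J(u)$, would embed $J(u)$ in $T(u_1)\cdots T(u_i)$.
\end{proof}

NSETH states that for every $\eta>0$ there is a $k$ such that unsatisfiability of $k$-CNF
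formulas with $\nu$ variables is not in nondeterministic time $2^{(1-\eta)\nu}$. Carmosino
et al.~\cite{NSETH} proved that, under NSETH, a problem solvable in both nondeterministic
and co-nondeterministic time $\tau(n)$ is not SETH-hard at time $\tau(n)^{1+\delta}$ under
deterministic fine-grained reductions, for any $\delta>0$. Taking $\tau(n)=O(n)$ gives
Theorem~\ref{thm:cert}.

\subsection{Inputs Given by Formulas}\label{sec:formulas}
Sorting the labels exposes the matches hidden in an expansion. However, matches can also
be encoded in the shapes of the trees, using very few labels.

\begin{prop}\label{prop:formula}
Let $(P,T)$ be a scheme computing $f$. Suppose that $x(u,v)$ is the value of a fixed
formula with binary AND and OR gates and $s$ leaves, where each leaf is a given bit that
depends only on $u$ or only on $v$. Then in $O(s^2(n_P+n_T))$ time, using $O(s)$ new
labels, we can construct an ordinary instance of tree inclusion whose answer is $f(x)$.
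\end{prop}
\begin{proof}
For each node $g$ of the formula we use new labels $g$ and $g'$. We construct a tree
$P_g$ depending only on $v$, a forest $T_g$ depending only on $u$, and a fixed tree $U_g$
that includes every possible $P_g$.

If $g$ is a leaf, let $U_g=g(g')$. Let $P_g=g$ if its bit belongs to $v$ and is true, and
$P_g=g(g')$ otherwise. Let $T_g=g(g')$ if its bit belongs to $u$ and is true, and $T_g=g$
otherwise. If $g$ is a gate with inputs $1$ and $2$, let $P_g=g(P_1P_2)$ and
$U_g=g(U_1U_2)$. Let $T_g=g(T_1T_2)$ for AND and $T_g=g(T_1U_2)\,g(U_1T_2)$ for OR.

The two inputs use disjoint labels, so by induction $P_g\sqsubseteq T_g$ iff $g$ is true.
All sizes are $O(s^2)$. For the output gate $g$, hang $P_g$ from each terminal, $T_g$
from each free slot, and $U_g$ from each full slot.
\end{proof}

Apply this to the iterated scheme of Section~\ref{sec:rand}. A RAM algorithm for tree
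inclusion with time $n^{1+o(1)}$ would evaluate $f^k$ in time $N^{k+o(k)}$ on every input
described by a formula of size $2^{o(k)}$, although the randomized query complexity of
$f^k$ is $\Omega((4N)^k)$. This is not a contradiction, and we do not claim a RAM lower
bound. It shows that such an algorithm would have to gain a polynomial factor from the
mere fact that the matches are described by a small formula.

\section{Conclusion}
We have shown that tree inclusion requires a polynomially superlinear number of label
comparisons, even with randomization, although either answer can be verified in linear
time. The overhead is exponential in the depth up to depth $\log n$, and for binary
patterns the deterministic exponent is between $1.038$ and $1.585$. We have not determined
the exact exponents, and our randomized lower bound uses patterns that are not binary. It
also remains open to obtain a RAM lower bound from an established hypothesis, where
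Theorem~\ref{thm:cert} suggests looking beyond SETH.

\end{document}
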